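\documentclass{article}
\title{Geometric random graphs on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator\rad{rad}

\begin{document}

\maketitle

\begin{abstract}
Fix a dense countable subset of a metric space, and join each pair of its points at distance less than $1$ independently with probability $p$. The set is called Rado if the outcome is almost surely unique up to isomorphism. Angel and Spinka showed that a typical dense subset of a circle of length $L>2$ is Rado exactly when $L$ is rational. We extend this to all complete connected Riemannian manifolds, with no assumption on curvature, injectivity radius or compactness: typical dense sets are Rado exactly when the manifold has radius at most $1$, is the line, or is a circle of rational length. On every other manifold, and for every dense set, two independent samples are almost surely non-isomorphic. On circles and on the line we also remove the genericity hypothesis, and give a necessary and sufficient condition for an arbitrary dense set to be Rado.
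\end{abstract}

\section{Introduction and main results}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that the binomial random graph on a countably infinite vertex set has a deterministic isomorphism type. This type is the \textbf{Rado graph}~\cite{Rado}. It is the only countable graph that is \textbf{existentially closed}, meaning that every prescribed pattern of adjacencies to a finite set of vertices is realized by a further vertex.

Bonato and Janssen~\cite{BJ} asked what remains of this phenomenon in the presence of geometry. In their model the vertices form a dense countable subset $S$ of a metric space. We call a pair of distinct points of $S$ at distance less than $1$ a \textbf{link}. The random graph $G_{S,p}$ contains each link as an edge independently with probability $p\in(0,1)$, and has no other edges. The set $S$ is \textbf{Rado} if independent samples $G_{S,p}$ and $G_{S,p'}$ are almost surely isomorphic for all $p,p'$. It is \textbf{strongly non-Rado} if they are almost surely non-isomorphic for all $p,p'$. A space has the \textbf{Rado property} if its typical dense countable subsets are Rado, and the problem is to decide which spaces have this property.

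Most of what is known concerns normed spaces. Bonato and Janssen~\cite{BJ} established the Rado property for $(\R^n,\ell_\infty)$, and in particular for the line, and showed that it fails for the Euclidean plane. Balister, Bollob\'as, Gunderson, Leader and Walters~\cite{BBGLW} proved that no other finite-dimensional normed space has it. In infinite dimensions there are positive results of Bonato, Janssen and Quas~\cite{BJQ1,BJQ2}, and negative results for strictly convex spaces by Balogh, Walters and Zs\'ak~\cite{BWZ} and by Wang, Tang and Luo~\cite{WTL}.

Angel and Spinka~\cite[Theorem~1.3]{AS} went beyond normed spaces by treating the circle $\bbS_L:=\R/L\Z$ with $L>2$. For irrational $L$, they showed that every dense countable set is strongly non-Rado. For $L=\ell/m$ in lowest terms, they obtained a single almost sure isomorphism type from all dense countable sets that are \textbf{integer-distance-free}, meaning that no two of their points differ by a multiple of $1/m$. Ben-Neria, Kaplan and Zou~\cite{BKZ} later proved the Rado property for the Urysohn space. For a class of manifolds that includes the round spheres, they proved that two samples on generic sets are elementarily equivalent, which is weaker than being isomorphic.

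\medbreak

Let $M$ be a complete connected Riemannian manifold, with distance $d$ and \textbf{radius}
\[ \rad(M):=\inf_{x\in M}\sup_{y\in M}d(x,y)\in(0,\infty]. \]
By a typical subset of $M$ we mean an i.i.d.\ sequence drawn from any probability measure equivalent to the volume. Our main result determines which of these manifolds have the Rado property.

\begin{thm}\label{thm:main}
A complete connected Riemannian manifold $M$ has the Rado property if and only if one of the following holds:
\begin{enumerate}[nosep]
\item $\rad(M)\le 1$;
\item $M$ is isometric to $\R$;
\item $M$ is isometric to $\bbS_L$ for a rational $L$.
\end{enumerate}
In all other cases, every dense countable subset of $M$ is strongly non-Rado.
\end{thm}

In the first case the random graph is simply the Rado graph, and the one-dimensional cases are those of~\cite{BJ,AS}. The new content is that in higher dimensions there are no further examples. In particular, no arithmetic condition on the size of a sphere or on the periods of a flat torus can play the role of the rationality of $L$. We prove this in the following form.

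\begin{thm}\label{thm:high}
Suppose that $\dim M\ge2$ and $\rad(M)>1$. Then for every dense countable $S\subset M$, every $p\in(0,1)$ and every graph $H$, we have $\Pr(G_{S,p}\cong H)=0$.
\end{thm}

The negative results mentioned above use the linear or group structure of the space, usually to show that graph isomorphisms are isometries. On a general manifold, even the statement that a map preserving one small distance is an isometry is a conjecture of Mainkar and Schmidt~\cite{MS}. Moreover, when the radius is close to $1$, all graph distances may be at most $2$, and one unit ball may contain another. We therefore argue locally. We find an open set of points whose unit balls can be read from the graph, and use their unit spheres to build $\dim M+1$ foliations that isomorphisms must preserve. Such a system of foliations, called a web, is rigid.

Our second aim is to remove the integer-distance-free hypothesis in dimension one. Some such hypothesis is needed for the conclusion of~\cite{AS}, as is remarked there, so the task is to find the exact condition. Let $L\in(2,\infty]$, with $\bbS_\infty:=\R$. A \textbf{step map} is a homeomorphism $F$ of $\bbS_L$ such that
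\[ F(x+1)=F(x)+\sigma\qquad\text{for all }x, \]
where $\sigma=1$ if $F$ preserves orientation and $\sigma=-1$ if it reverses it. Step maps form a group, and they preserve the relation $d(x,y)<1$. For a finite $A\subset S$, let $\Gamma_{S,A}$ be the group of step maps that map $S$ onto itself and fix each point of $A$. A link is \textbf{pinned} by $A$ if its orbit under $\Gamma_{S,A}$ is finite. We write $P_S(A)$ for the set of links pinned by $A$.

\begin{thm}\label{thm:one}
Let $L\in(2,\infty]$, let $S,S'\subset\bbS_L$ be any dense countable sets, and let $G=G_{S,p}$ and $G'=G_{S',p'}$ be independent, where $p,p'\in(0,1)$.
\begin{enumerate}
\item If $P_S(A)$ is infinite for some finite $A\subset S$, then almost surely $G\not\cong G'$.
\item Otherwise, almost surely, $G\cong G'$ if and only if there is a step map $F$ with $F(S)=S'$ such that, for each of the finitely many links $e\in P_S(\emptyset)$, $e$ is an edge of $G$ exactly when $F(e)$ is an edge of $G'$.
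\end{enumerate}
\end{thm}

\begin{cor}\label{cor:one}
Let $L\in(2,\infty]$. A dense countable $S\subset\bbS_L$ is strongly non-Rado if and only if some $P_S(A)$ is infinite. It is Rado if and only if every $P_S(A)$ is finite and $P_S(\emptyset)$ is empty. In the remaining case, the probability of isomorphism is a polynomial in $p,p'$ with values strictly between $0$ and $1$.
\end{cor}

The criterion can be made explicit for many sets. For $L=\ell/m$ in lowest terms, define the \textbf{pattern} of $S$ at $x\in\bbS_L$ to be
\[ \pi_S(x):=\{i\in\Z/\ell\Z : x+i/m\in S\}. \]
Let $\Pi(S)$ be the family of non-empty patterns that occur. Call $S$ \textbf{uniform} if each pattern in $\Pi(S)$ occurs at a dense set of points.

\begin{thm}\label{thm:uniform}
Let $L>2$ be rational, let $S,S'\subset\bbS_L$ be uniform dense countable sets, and let $G=G_{S,p}$ and $G'=G_{S',p'}$ be independent. Then, almost surely, $G\cong G'$ if and only if $\Pi(S')=\Pi(S)$ or $\Pi(S')=\{-\pi:\pi\in\Pi(S)\}$. In particular, every uniform set is Rado.
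\end{thm}

The integer-distance-free sets are the uniform sets whose non-empty patterns are singletons, so this contains the rational case of~\cite[Theorem~1.3]{AS}. It also applies to every dense countable subgroup of $\bbS_L$. In the other direction, every rational circle of length $L>2$ contains strongly non-Rado sets (Remark~\ref{rem:example}).

\begin{remark}
Two matters are left open. When $\rad(M)$ is exactly $1$, we treat only those sets $S$ all of whose finite subsets lie in open unit balls; typical sets are of this kind. Also, in dimension at least two we do not recover the metric from the graph, as is done in~\cite{AS} for irrational circles.
\end{remark}

\section{Definitions and notation}

Throughout, $M$ is a smooth complete connected Riemannian manifold without boundary, of dimension $n\ge1$, and $S,S'$ are dense countable subsets of $M$. The open ball, closed ball and sphere of radius $1$ about $x$ are denoted by $B(x)$, $\cB(x)$ and $\Sigma(x)$. We put
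\[ \Phi(x,y):=d(x,y)-1. \]
An inequality $\Phi(x,y)\Phi(x',y')\ge0$ rules out that one of the two distances is below $1$ while the other is above $1$. We use this form because it passes to limits. To say that a map fixes a set always means that it fixes each point of the set.

We need the following standard facts; see~\cite[Chapter~III]{Sakai}.
\begin{enumerate}[label=(R\arabic*)]
\item Closed bounded sets are compact, and any two points are joined by a shortest path. Every shortest path is a geodesic, and a geodesic is determined by any initial segment. In particular, $\cB(x)$ is the closure of $B(x)$, and $\Sigma(x)$ is nowhere dense.
\item For a unit vector $\xi\in T_xM$, the cut time $c(\xi):=\sup\{t:d(x,\exp_x t\xi)=t\}$ depends continuously on $\xi$. Call $(x,y)$ \textbf{regular} if $y=\exp_x t\xi$ for some unit $\xi$ and $0<t<c(\xi)$. The regular pairs form an open symmetric subset of $M\times M$, on which $d$ is smooth and $\nabla_1 d(x,y)=-\xi$.
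\end{enumerate}
Here $\nabla_1$ and $\nabla_2$ are the gradients in the first and second variables. Varying $\xi$ in (R2) gives a third fact.
\begin{enumerate}[label=(R\arabic*),start=3]
\item If $(x,y)$ is regular and $d(x,y)=1$, then as $y'$ ranges over any small neighbourhood of $y$ in $\Sigma(x)$, the vectors $\nabla_1d(x,y')$ cover a non-empty open subset of the unit sphere of $T_xM$.
\end{enumerate}

Following~\cite{BJ}, a graph on $S$ is \textbf{geometrically existentially closed} (g.e.c.) if the following holds for every $s\in S$ and all disjoint finite $U,U'\subset S\cap B(s)$: arbitrarily close to $s$ there is a vertex outside $U\cup U'$ that is adjacent to all of $U$ and to none of $U'$. Let $\cG_S$ be the set of g.e.c.\ graphs on $S$ all of whose edges are links. The next lemma is from~\cite{BJ}.

\begin{lemma}\label{lem:gec}
Almost surely, $G_{S,p}\in\cG_S$.
\end{lemma}
\begin{proof}
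Fix $s,U,U'$ and a small rational $\eps>0$; there are countably many choices. Each of the infinitely many vertices outside $U\cup U'$ within distance $\eps$ of $s$ has the required adjacencies with probability $p^{|U|}(1-p)^{|U'|}$, independently of the others.
\end{proof}

For a finite non-empty $U\subset S$, let $C(U):=\bigcap_{u\in U}B(u)$. This set is open, so for $G\in\cG_S$,
\begin{equation}\label{eq:common}
\text{the common neighbours of $U$ in $G$ form a dense subset of $C(U)$.}
\end{equation}
In particular, the neighbourhood $N_G(u)$ of a vertex $u$ has closure $\cB(u)$. Finally, isomorphism of countable graphs is an analytic relation, so all the events we consider are measurable once the probability space is completed.

\section{Recovering unit balls from the graph}

By~\eqref{eq:common}, the graph knows which finite sets of vertices fit in an open unit ball. This will let us recover those balls that are not contained in other balls. Write $x\preceq x'$ if $\cB(x)\subset\cB(x')$, and call $x$ \textbf{maximal} if $x\preceq x'$ implies $x'=x$. Note that
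\begin{equation}\label{eq:dom}
x\preceq x'\quad\iff\quad d(x',z)\le\max\{1,d(x,z)\}\ \text{ for all }z\in M.
\end{equation}
Indeed, if $x\preceq x'$ and $d(x,z)>1$, consider the point at distance $1$ from $x$ on a shortest path to $z$; the rest is immediate. Hence $\preceq$ is a closed relation. Also, $x\preceq x'$ implies $d(x,x')\le1$.

We first show that a piece of the boundary of a ball determines its centre.

\begin{lemma}\label{lem:centre}
Let $X\subset M$ be open and connected, and let $y,y'\in M$. Suppose that $\Phi(\cdot,y)$ takes both positive and negative values on $X$, and that $\Phi(x,y)\Phi(x,y')\ge0$ for all $x\in X$. Then $y=y'$.
\end{lemma}
\begin{proof}
We have $B(y)\cap X\subset\cB(y')$ and $B(y')\cap X\subset\cB(y)$. Taking closures in $X$, we see that $\cB(y)\cap X$ and $\cB(y')\cap X$ are the same set $K$. As $K$ is a non-empty proper subset of the connected set $X$, it has a boundary point in $X$. Take $z\in X\setminus K$ so close to this point that the points of $\cB(y)$ and of $\cB(y')$ nearest to $z$ all lie in $X$. Then both balls are at the same distance $\rho>0$ from $z$, and they have a common nearest point $q$. Moreover, $d(z,y)=d(z,y')=\rho+1$.

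Fix a shortest path from $z$ to $q$. Following it by a shortest path from $q$ to $y$ gives a shortest path from $z$ to $y$, which is therefore a geodesic. So $y$ is the point at time $\rho+1$ on the geodesic that extends the fixed path. The same is true of $y'$.
\end{proof}

The next proposition is what allows us to dispense with any assumption on the injectivity radius.

\begin{prop}\label{prop:maximal}
If $\rad(M)>1$, then the set of maximal points has non-empty interior.
\end{prop}
\begin{proof}
The compact sets $\cB(z)$, $z\in M$, have empty intersection, so finitely many of them already do. Thus there is a finite $Z\subset M$ for which the function $h(x):=\max_{z\in Z}d(x,z)$ has minimum value $R>1$. Let $x_1$ be a minimizer. By~\eqref{eq:dom}, every $x\succeq x_1$ is a minimizer too.

The sets $\{x':x\preceq x'\}$ are compact, so every chain for $\preceq$ has an upper bound. By Zorn's lemma there is $x_*\succeq x_1$ such that $x_*\preceq x$ implies $\cB(x)=\cB(x_*)$. Since $\cB(x_*)\ne M$, Lemma~\ref{lem:centre} with $X=M$ shows that $x_*$ is maximal. We claim that all points near $x_*$ are maximal.

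Suppose not, so that there are $x_k\to x_*$ and $x_k'\ne x_k$ with $x_k\preceq x_k'$. The sequence $(x_k')$ is bounded, and each of its limit points $x'$ satisfies $x_*\preceq x'$. Hence $x_k'\to x_*$. Working in a chart and passing to a subsequence, we may assume that $(x_k'-x_k)/|x_k'-x_k|$ converges to a non-zero vector $v\in T_{x_*}M$.

Let $\Xi$ be the set of unit vectors $\xi\in T_{x_*}M$ with $c(\xi)>1$. Given $\xi\in\Xi$, put $z=\exp_{x_*}t\xi$ for some $1<t<c(\xi)$. The function $d(\cdot,z)$ is smooth near $x_*$, where its gradient is $-\xi$. By~\eqref{eq:dom}, $d(x_k',z)\le d(x_k,z)$ for large $k$. It follows that $\langle\xi,v\rangle\ge0$. Since $\Xi$ is open in the unit sphere, equality is impossible: otherwise we could tilt $\xi$ towards $-v$ inside $\Xi$. So $\langle\xi,v\rangle>0$ for every $\xi\in\Xi$.

Now take any $z\in Z$ with $d(x_*,z)=R$, and let $\xi$ be the initial direction of a shortest path from $x_*$ to $z$. Then $\xi\in\Xi$. With $q:=\exp_{x_*}\xi$ we get, as $t\downarrow0$,
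\[ d(\exp_{x_*}tv,z)\le d(\exp_{x_*}tv,q)+R-1=R-t\langle\xi,v\rangle+o(t). \]
Thus $h(\exp_{x_*}tv)<R$ for small $t>0$, a contradiction.
\end{proof}

We can now say what an isomorphism does to maximal points.

\begin{lemma}\label{lem:transfer}
Let $\gamma$ be an isomorphism from $G\in\cG_S$ to $G'\in\cG_{S'}$. Let $O\subset M$ be an open set of maximal points, and let $T\subset S$ be such that both $T$ and $\gamma(T)$ are dense subsets of $O$. Then:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Phi(w,s)\Phi(\gamma w,\gamma s)\ge0$ for all $w\in T$ and $s\in S$.
\item The restriction of $\gamma$ to $T$ is continuous.
\item If two sequences in $S$ have the same limit, and their images under $\gamma$ converge to $y'$ and $y''$, then $\Phi(x,y')\Phi(x,y'')\ge0$ for all $x\in O$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $d(w,s)<1$. For every finite $U\subset N_G(w)$, the set $C(U\cup\{s\})$ contains $w$. By~\eqref{eq:common}, $U\cup\{s\}$ has a common neighbour in $G$, so its image has one in $G'$. Hence the compact sets $\cB(t)$, for $t\in N_{G'}(\gamma w)\cup\{\gamma s\}$, have the finite intersection property. Let $x$ belong to all of them. Then $N_{G'}(\gamma w)\subset\cB(x)$, so $\gamma w\preceq x$, and $x=\gamma w$ by maximality. This gives $d(\gamma w,\gamma s)\le1$. The same argument for $\gamma^{-1}$ shows that $d(\gamma w,\gamma s)<1$ implies $d(w,s)\le1$.

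(b) Let $w_k\to w$ in $T$. For each $s\in N_G(w)$ we eventually have $d(w_k,s)<1$, and so $d(\gamma w_k,\gamma s)\le1$ by (a). Thus $(\gamma w_k)$ is bounded, and each of its limit points $x$ satisfies $N_{G'}(\gamma w)\subset\cB(x)$. As before, $x=\gamma w$.

(c) Let $y$ be the common limit. For $w\in T\setminus\Sigma(y)$, part (a) shows that each of $\Phi(\gamma w,y')$ and $\Phi(\gamma w,y'')$ is either zero or of the same sign as $\Phi(w,y)\neq0$. So the required inequality holds on $\gamma(T\setminus\Sigma(y))$. Since $\Sigma(y)$ is closed and nowhere dense, $T\setminus\Sigma(y)$ is dense in $T$. By (b), its image is dense in $\gamma(T)$, and hence in $O$.
\end{proof}

\section{Local rigidity and non-isomorphism in higher dimensions}

This section proves Theorem~\ref{thm:high}, so we assume that $n\ge2$ and $\rad(M)>1$. The theorem rests on the following deterministic statement.

\begin{prop}\label{prop:rigid}
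There are a finite set $A\subset S$ and a non-empty open set $U\subset M$ such that every isomorphism between two graphs in $\cG_S$ that fixes $A$ also fixes $S\cap U$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
For a map $\varphi$ from $A$ to the vertices of $H$, let $\mathcal E_\varphi$ be the set of graphs in $\cG_S$ that admit an isomorphism to $H$ extending $\varphi$. Suppose that $G_1,G_2\in\mathcal E_\varphi$, with isomorphisms $\varphi_1,\varphi_2$. Then $\varphi_2^{-1}\varphi_1$ is an isomorphism from $G_1$ to $G_2$ that fixes $A$, so it fixes $S\cap U$. Hence all graphs in $\mathcal E_\varphi$ have the same edges inside $S\cap U$. Since $S\cap U$ contains infinitely many links, $G_{S,p}$ lies in $\mathcal E_\varphi$ with probability zero. We may assume that $H$ is countable, so there are only countably many $\varphi$, and Lemma~\ref{lem:gec} finishes the proof.
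\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

We use two lemmas, whose proofs follow in the next two subsections. The first says that an isomorphism fixing enough vertices is locally a continuous map, close to the identity, that takes unit spheres into unit spheres.

\begin{lemma}\label{lem:extend}
There are open sets $X,Y\subset M$ such that all pairs in $X\times Y$ are regular, some pair $(x_*,y_*)\in X\times Y$ has $d(x_*,y_*)=1$, and the following holds. For every $\eps>0$ there is a finite $A_\eps\subset S$ such that, whenever an isomorphism $\gamma$ between two graphs in $\cG_S$ fixes $A_\eps$:
\begin{enumerate}[nosep]
\item the restriction of $\gamma$ to $S\cap Y$ extends to a continuous map $f\colon Y\to M$ with $d(y,f(y))\le\eps$ for all $y\in Y$;
\item for each $x\in X$ there is $x'\in M$ with $d(x,x')\le\eps$ and $f(\Sigma(x)\cap Y)\subset\Sigma(x')$.
\end{enumerate}
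\end{lemma}

The second is an instance of the topological rigidity of webs, which is a known phenomenon; see Dufour and Jean~\cite{DJ}. The version we need has an elementary proof.

\begin{lemma}\label{lem:web}
Let $r>0$, $Q:=[-5r,5r]^n$ and $Q':=(-6r,6r)^n$. Let $\theta\colon Q'\to\R$ be smooth, with all first partial derivatives in $[\frac23,\frac43]$. Let $f\colon Q\to Q'$ be a continuous map of the form $f(t)=(f_1(t_1),\dots,f_n(t_n))$ such that $\theta(t)=\theta(\tilde t)$ implies $\theta(f(t))=\theta(f(\tilde t))$. If $f$ fixes two points $u,v\in[-r,r]^n$ with $u_i<v_i$ for all $i$, then it fixes $\prod_i[u_i,v_i]$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $X,Y,x_*,y_*$ be as in Lemma~\ref{lem:extend}. We build $n+1$ foliations near $y_*$. The leaves of each are the unit spheres that pass through $n-1$ chosen vertices.

\medskip\noindent\textbf{Step 1.} \emph{Constructing the foliations.}
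\smallskip

Since $n\ge2$, a non-empty open subset of the unit sphere of $\R^n$ is not covered by finitely many hyperplanes through the origin. So by (R3) we can choose $x_0,\dots,x_n\in\Sigma(y_*)\cap X$ such that any $n$ of the vectors $\nabla_2d(x_j,y_*)$ are linearly independent.

For $x\in X$, $y\in Y$ and $\mathbf a=(a_1,\dots,a_{n-1})\in Y^{n-1}$, put
\[ \Psi(x;y,\mathbf a):=\big(\Phi(x,y),\Phi(x,a_1),\dots,\Phi(x,a_{n-1})\big)\in\R^n. \]
Fix $j$. Using (R3) again, choose $\mathbf b_j\in(\Sigma(x_j)\cap Y)^{n-1}$ such that the derivative of $\Psi(\cdot\,;y_*,\mathbf b_j)$ at its zero $x_j$ is invertible. Apply the inverse function theorem to $(x,y,\mathbf a)\mapsto(\Psi(x;y,\mathbf a),y,\mathbf a)$. It gives an open neighbourhood $X_j\subset X$ of $x_j$ such that, for all $(y,\mathbf a)$ near $(y_*,\mathbf b_j)$, the map $\Psi(\cdot\,;y,\mathbf a)$ is injective on $X_j$ and has a zero $\zeta_j(y,\mathbf a)\in X_j$. This zero depends smoothly on $(y,\mathbf a)$, and $\zeta_j(y_*,\mathbf b_j)=x_j$.

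As $S$ is dense, we can choose $\mathbf a_j\in(S\cap Y)^{n-1}$ so close to $\mathbf b_j$ that any $n$ of the vectors $\nabla_2d(\zeta_j(y_*,\mathbf a_j),y_*)$ are still linearly independent. Write $\zeta_j(y):=\zeta_j(y,\mathbf a_j)$; these maps are all defined on some open neighbourhood $V\subset Y$ of $y_*$. Thus, for $y\in V$, the point $\zeta_j(y)$ is the only point of $X_j$ whose unit sphere passes through $y$ and through the entries of $\mathbf a_j$.

Define $\theta_j(y):=\Phi(\zeta_j(y),y_*)$ on $V$. Then $\Psi(\zeta_j(y);y_*,\mathbf a_j)=(\theta_j(y),0,\dots,0)$, so by injectivity,
\begin{equation}\label{eq:leaves}
\theta_j(y)=\theta_j(\tilde y)\quad\iff\quad\zeta_j(y)=\zeta_j(\tilde y).
\end{equation}
Differentiating the identity $\Phi(\zeta_j(y),y)=0$ at $y_*$ gives $\nabla\theta_j(y_*)=-\nabla_2d(\zeta_j(y_*),y_*)$. So any $n$ of these gradients are linearly independent. In particular, $\nabla\theta_0(y_*)=\sum_{i=1}^nc_i\nabla\theta_i(y_*)$ with every $c_i\ne0$.

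We use $t_i:=c_i\theta_i$, $1\le i\le n$, as coordinates near $y_*$. In these coordinates $y_*$ is the origin, and all first partial derivatives of $\theta_0$ equal $1$ there. Choose $r>0$ so small that the cube $Q'$ of Lemma~\ref{lem:web} lies in the chart and in $V$, and that $\theta:=\theta_0$ satisfies the derivative bounds of that lemma.

\medskip\noindent\textbf{Step 2.} \emph{Applying the two lemmas.}
\smallskip

Choose $\eps>0$ so that the closed $\eps$-neighbourhood of $Q$ in $M$ lies in $Q'$, and that of each compact set $\zeta_j(Q)$ lies in $X_j$. Pick $u,v\in S$ in the cube $[-r,r]^n$ with $u_i<v_i$ for all $i$. Let $A$ consist of $A_\eps$, the entries of $\mathbf a_0,\dots,\mathbf a_n$, and $u,v$. Let $U:=\prod_i(u_i,v_i)$.

Suppose that $\gamma$ fixes $A$, and let $f$ be given by Lemma~\ref{lem:extend}. Then $f(Q)\subset Q'$. Let $y,\tilde y\in Q$ satisfy $\theta_j(y)=\theta_j(\tilde y)$. By~\eqref{eq:leaves}, the points $y,\tilde y$ and the entries of $\mathbf a_j$ all lie on $\Sigma(x)$, where $x=\zeta_j(y)$. Their images under $f$ lie on $\Sigma(x')$ for some $x'$ with $d(x,x')\le\eps$, so that $x'\in X_j$. Since $f$ fixes the entries of $\mathbf a_j$, we get $\zeta_j(f(y))=x'=\zeta_j(f(\tilde y))$. Hence $\theta_j(f(y))=\theta_j(f(\tilde y))$.

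For $1\le j\le n$, this says that the $j$th coordinate of $f(t)$ depends only on $t_j$. For $j=0$, it is the remaining hypothesis of Lemma~\ref{lem:web}. So $f$ fixes $U$, and $\gamma$ fixes $S\cap U$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:extend}}

By Proposition~\ref{prop:maximal}, some point $x_*$ has a compact neighbourhood $W$ consisting of maximal points. If $x$ lies in $\cB(a)$ for every $a\in S\cap B(x_*)$, then $x_*\preceq x$, so $x=x_*$. By compactness, there is therefore a finite non-empty $A^0\subset S\cap B(x_*)$ such that $O:=C(A^0)$ is contained in $W$. Note that $x_*\in O$.

Since $\rad(M)>1$, some shortest path from $x_*$ has length greater than $1$. Let $y_*$ be its point at distance $1$ from $x_*$. The pair $(x_*,y_*)$ is regular, and $\nabla_1d(x_*,y_*)\neq0$. So there are a connected open set $X$ with $x_*\in X\subset O$ and an open set $Y_1\ni y_*$ such that all pairs in $X\times Y_1$ are regular and
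\begin{equation}\label{eq:signs}
\text{for each $y\in Y_1$, the function $\Phi(\cdot,y)$ takes both signs on $X$.}
\end{equation}
Let $Y$ be an open neighbourhood of $y_*$ whose closure is a compact subset of $Y_1$. We may assume that $\eps$ is so small that the closed $\eps$-neighbourhood of $Y$ lies in $Y_1$.

Suppose that $\gamma\colon G\to G'$ fixes $A^0$, where $G,G'\in\cG_S$. Let $T$ be the set of common neighbours of $A^0$ in $G$. Then $\gamma(T)$ is the set of common neighbours of $A^0$ in $G'$. By~\eqref{eq:common}, both are dense subsets of $O$, so Lemma~\ref{lem:transfer} applies.

\medskip\noindent\textbf{Step 1.} \emph{There is a finite $A_\eps\supset A^0$ such that any $\gamma$ fixing $A_\eps$ moves each point of $T\cup(S\cap Y)$ by at most $\eps$.}
\smallskip

Let $A^0\subset A^1\subset\cdots$ be finite sets with union $S$. Let $\gamma_k$ be any isomorphism between two graphs in $\cG_S$ that fixes $A^k$, and let $T_k$ be the corresponding set $T$. It suffices to show that the displacement of $\gamma_k$ on $T_k\cup(S\cap Y)$ tends to zero uniformly.

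First take $w_k\in T_k$. Both $w_k$ and $\gamma_kw_k$ lie in $W$; let $(x,x')$ be a limit point of these pairs. Every $a\in S$ is eventually fixed, so Lemma~\ref{lem:transfer}(a) gives $\Phi(x,a)\Phi(x',a)\ge0$. Thus $S\cap B(x)\subset\cB(x')$, so $x\preceq x'$, and $x=x'$ by maximality. This proves the claim on $T_k$.

Next take $s_k\in S\cap Y$, and pass to a subsequence along which $s_k\to y\in Y_1$. For any $x\in X$ we can choose $w_k\in T_k$ with $w_k\to x$, and then also $\gamma_kw_k\to x$. Lemma~\ref{lem:transfer}(a) gives
\[ \Phi(w_k,s_k)\,\Phi(\gamma_kw_k,\gamma_ks_k)\ge0. \]
Taking $x$ with $\Phi(x,y)<0$ shows that $(\gamma_ks_k)$ is bounded. Any limit point $y'$ of this sequence satisfies $\Phi(x,y)\Phi(x,y')\ge0$ for every $x\in X$. By~\eqref{eq:signs} and Lemma~\ref{lem:centre}, $y'=y$. This proves the claim on $S\cap Y$.

\medskip\noindent\textbf{Step 2.} \emph{If $\gamma$ fixes $A_\eps$, then (1) and (2) hold.}
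\smallskip

Fix $y\in Y$. As $s\to y$ in $S$, the points $\gamma s$ stay bounded, and their limit points lie in $Y_1$ by Step~1. Any two of these limit points coincide, by Lemma~\ref{lem:transfer}(c), \eqref{eq:signs} and Lemma~\ref{lem:centre}. So $\gamma s$ converges to a point $f(y)$, which is $\gamma y$ if $y\in S$. As the limit exists at every point of $Y$, the map $f$ is continuous. It moves points by at most $\eps$, which proves (1).

Now fix $x\in X$. Take $w_k\in T$ with $w_k\to x$, and let $x'$ be a limit point of $(\gamma w_k)$. Then $d(x,x')\le\eps$. By Lemma~\ref{lem:transfer}(a) and continuity, $\Phi(x,y)\Phi(x',f(y))\ge0$ for all $y\in Y$. If $y\in\Sigma(x)\cap Y$, then $(x,y)$ is regular, so $\Phi(x,\cdot)$ takes both signs arbitrarily close to $y$. The continuity of $f$ forces $\Phi(x',f(y))=0$, which proves (2). \qed

\subsection{Proof of Lemma~\ref{lem:web}}

By symmetry it suffices to show that $f_1$ fixes $[u_1,v_1]$. The fixed points of $f_1$ form a closed set containing $u_1$ and $v_1$. So if the claim fails, there are fixed points $\alpha<\beta$ in $[u_1,v_1]$ with no fixed point between them. Write $c:=u_2$ and $\vartheta(s,t):=\theta(s,t,u_3,\dots,u_n)$. The function $\vartheta$ is strictly increasing in each variable.

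For $s\in[\alpha,\beta]$, the bounds on the derivatives give a unique $\tau(s)\in[c,c+4r]$ with $\vartheta(\alpha,\tau(s))=\vartheta(s,c)$. The function $\tau$ is continuous, with $\tau(\alpha)=c$ and $\tau(\beta)>c$. Therefore $\vartheta(s,\tau(s))$ is smaller than $\vartheta(\beta,c)$ at $s=\alpha$, and larger at $s=\beta$. So there is $s\in(\alpha,\beta)$ such that, with $t:=\tau(s)$,
\[ \vartheta(\alpha,t)=\vartheta(s,c)\qquad\text{and}\qquad\vartheta(s,t)=\vartheta(\beta,c). \]
All the points involved lie in $Q$, and the coordinates $\alpha,\beta,c,u_3,\dots,u_n$ are fixed by the corresponding $f_i$. Hence the same two equations hold for $(s',t'):=(f_1(s),f_2(t))$. By the first equation, $s'-s$ and $t'-t$ have the same sign. By the second, they have opposite signs. Thus $s'=s$, contradicting the choice of $\alpha$ and $\beta$. \qed

\section{Constructing isomorphisms in dimension one}

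We now prove Theorems~\ref{thm:one} and~\ref{thm:uniform}, and then complete the proof of Theorem~\ref{thm:main}. Let $M=\bbS_L$ with $L\in(2,\infty]$. Closed unit balls are proper arcs of length $2$, so every point is maximal. This gives a short proof of the following statement, which is close to the recovery results of~\cite{BJ} and~\cite[Section~4]{AS}.

\begin{prop}\label{prop:step}
Every isomorphism $\gamma$ from $G\in\cG_S$ to $G'\in\cG_{S'}$ is the restriction of a step map.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:transfer} with $O=M$ and $T=S$. As $s\to y$ in $S$, the points $\gamma s$ stay bounded by part (a). They have a single limit point, by part (c) and Lemma~\ref{lem:centre}. So $\gamma$ extends to a continuous map $F\colon M\to M$. The same holds for $\gamma^{-1}$, so $F$ is a homeomorphism.

By (a) and continuity, $F(B(x))\subset\cB(F(x))$ for all $x$. Taking interiors gives $F(B(x))\subset B(F(x))$, and equality follows by considering $F^{-1}$. Thus $F$ maps the arc $(x-1,x+1)$ onto the arc $(F(x)-1,F(x)+1)$. It sends $x+1$ to $F(x)+1$ if it preserves orientation, and to $F(x)-1$ otherwise.
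\end{proof}

The set $P_S(A)$ is the analogue for links of the algebraic closure of $A$ in model theory. That notion is known to govern which countable structures arise almost surely from exchangeable random constructions~\cite{AFP}. Our back-and-forth argument follows those of~\cite{BJ,AS}, but treats all newly pinned links at once. It uses Neumann's lemma~\cite[Lemma~2.3]{Neumann}: \emph{if a group acts on a set with all orbits infinite, then for any finite subsets $D,D'$ there is a group element $g$ with $g(D)\cap D'=\emptyset$.}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If no step map takes $S$ onto $S'$, both parts follow from Lemma~\ref{lem:gec} and Proposition~\ref{prop:step}. Otherwise we may apply such a map and assume that $S=S'$. Write $\Gamma:=\Gamma_{S,\emptyset}$, $\Gamma_A:=\Gamma_{S,A}$ and $P(A):=P_S(A)$. Almost surely, every isomorphism from $G$ to $G'$ is induced by an element of $\Gamma$.

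(1) Suppose that $P(A)$ is infinite, so that $\Gamma_A$ has infinitely many finite orbits $E_1,E_2,\dots$ on links. Fix $F\in\Gamma$. Every element of the coset $F\Gamma_A$ maps $E_i$ onto $F(E_i)$. If one of them is an isomorphism, then for every $i$ the number of edges of $G$ in $E_i$ equals the number of edges of $G'$ in $F(E_i)$. These events are independent. Each has probability at most $\max\{p,1-p\}$, as we see by conditioning on $G'$ and on all but one link of $E_i$ in $G$. So almost surely the coset contains no isomorphism. A coset is determined by the restriction of $F$ to $A$, so there are only countably many, and (1) follows.

(2) For a finite $A\subset S$ and $F\in\Gamma$, say that $(A,F)$ is \emph{compatible} if each $e\in P(A)$ is an edge of $G$ exactly when $F(e)$ is an edge of $G'$. We must show that, almost surely, $G\cong G'$ if and only if some $(\emptyset,F)$ is compatible. The `only if' direction is clear. For the other, we claim that the following holds almost surely.

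\begin{quote}
$(*)$ For every compatible $(A,F)$ and every $s\in S$, there is $F'\in\Gamma$ that agrees with $F$ on $A$ and is such that $(A\cup\{s\},F')$ is compatible.
\end{quote}
This statement depends on $F$ only through its values on the finite sets $A$ and $P(A)$. There are countably many possibilities for these values, so it is enough to treat a fixed triple $(A,F,s)$.

Let $D:=P(A\cup\{s\})\setminus P(A)$, which is finite. Let $\Delta$ be the subgroup of $\Gamma_A$ that maps every link of $P(A)$ to itself. It has finite index, since $P(A)$ is finite and $\Gamma_A$-invariant. Each link of $D$ has an infinite orbit under $\Gamma_A$, and hence under $\Delta$. By Neumann's lemma, applied repeatedly on the union of these orbits, there are $g_1,g_2,\ldots\in\Delta$ for which the sets $g_i(D)$ are pairwise disjoint.

Consider the event that each $e\in D$ is an edge of $G$ exactly when $Fg_i(e)$ is an edge of $G'$. Given $G$, these events are independent over $i$, and each has probability at least $\min\{p',1-p'\}^{|D|}$. So almost surely one of them occurs. The map $F':=Fg_i$ agrees with $F$ on $A$ and on $P(A)$, so it is as required. This proves $(*)$.

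Since $P(F(A))=F(P(A))$, the pair $(A,F)$ is compatible for $(G,G')$ exactly when $(F(A),F^{-1})$ is compatible for $(G',G)$. So we may apply $(*)$ alternately in the two directions. Starting from a compatible $(\emptyset,F)$, we obtain compatible pairs $(A_k,F_k)$ such that $F_{k+1}$ agrees with $F_k$ on $A_k$, and both $A_k$ and $F_k(A_k)$ increase to $S$. The restrictions of $F_k$ to $A_k$ combine to a bijection $\gamma$ of $S$. Let $u,v\in A_k$ be distinct. If $\{u,v\}$ is a link, it lies in $P(A_k)$, so it is an edge of $G$ exactly when its image is an edge of $G'$. If it is not a link, then neither is its image. Hence $\gamma$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Take $S'=S$ in Theorem~\ref{thm:one}. Suppose that every $P_S(A)$ is finite. Then, up to a null set, the event $G\cong G'$ depends only on the finite invariant set of links $P_S(\emptyset)$, so its probability is a polynomial in $p,p'$. The event occurs if both graphs contain all of these links, and in particular if there are none. If there are some, it fails when $G$ contains all of them and $G'$ contains none.
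\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $L=\ell/m$ in lowest terms. If $km\equiv1\pmod\ell$, then $k\equiv1/m\pmod L$. So every step map satisfies $F(x+1/m)=F(x)+\sigma/m$. If $F(S)=S'$, it follows that $\pi_{S'}(F(x))=\sigma\pi_S(x)$ for all $x$. Together with Theorem~\ref{thm:one}, this proves the `only if' direction.

For the converse, we may reflect $S'$ and assume that $\Pi(S)=\Pi(S')$. The points at which $S$ has a non-empty pattern form a countable set, coloured by finitely many patterns, each of which is dense. The same holds for $S'$, with the same colours. Cantor's back-and-forth argument for dense linear orders therefore gives the following: between any two proper non-degenerate closed arcs there is an orientation-preserving homeomorphism $g$ with $\pi_{S'}(g(t))=\pi_S(t)$ at all interior points $t$.

Choose $x,x'$ with $\pi_S(x)=\pi_{S'}(x')$, and let $g$ be such a map from $[x,x+1/m]$ to $[x',x'+1/m]$. Then $F(t+i/m):=g(t)+i/m$ defines a step map with $F(S)=S'$.

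It remains to find the pinned links. Let $A\subset S$ be finite and let $u\in S$ lie outside the finite set $\hat A:=A+\frac1m\Z$. Take an arc $[a,b]$ of length less than $1/m$ that avoids $\hat A$ and has $u$ in its interior. There are infinitely many $u'\in(a,b)$ with $\pi_S(u')=\pi_S(u)$. For each, map $[a,u]$ to $[a,u']$ and $[u,b]$ to $[u',b]$ as above, with $S$ in place of $S'$. Copy this map to the translates of $[a,b]$ by multiples of $1/m$, and use the identity elsewhere. The result is an element of $\Gamma_{S,A}$ that takes $u$ to $u'$. So $u$ has an infinite orbit, and no link containing $u$ is pinned by $A$. Thus $P_S(A)$ is finite and $P_S(\emptyset)$ is empty, and Theorem~\ref{thm:one}(2) gives $G\cong G'$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A typical set is almost surely dense. If $\rad(M)\le1$, then $M=\cB(x)$ for some $x$. The sphere $\Sigma(x)$ lies in the image under $\exp_x$ of the unit sphere of $T_xM$, so it has volume zero. Hence a typical $S$ is contained in $B(x)$. For every finite non-empty $U\subset S$, the open set $C(U)$ then contains $x$, and so contains a point of $S$. It follows that every graph in $\cG_S$ is existentially closed, and is therefore the Rado graph.

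Suppose now that $\rad(M)>1$. If $n\ge2$, then Theorem~\ref{thm:high}, applied conditionally on the second sample, shows that every dense countable set is strongly non-Rado. If $n=1$, then $M$ is $\bbS_L$ for some $L\in(2,\infty]$, and there are three cases. On the line, a typical set has no two points at integer distance, and every such dense set is Rado by~\cite[Theorem~3.3]{BJ}. For rational $L$, a typical set is integer-distance-free, and so is Rado by Theorem~\ref{thm:uniform}. For irrational $L$, the integers are dense in $\bbS_L$, so every step map has the form $F(x)=F(0)+\sigma x$. A single vertex then pins every link, and every dense countable set is strongly non-Rado by Corollary~\ref{cor:one}.
\end{proof}

\begin{remark}\label{rem:example}
Let $L=\ell/m>2$ be in lowest terms, and let $S_0\subset\bbS_L$ be dense, countable and integer-distance-free. Choose $t_1<t_2<\cdots$ in $S_0\cap(0,1/m)$, and let $S:=S_0\cup\{t_k+1/m:k\ge1\}$. The points whose pattern has two elements form the set $\{t_k:k\ge1\}+\frac1m\Z$, which is invariant under $\Gamma_{S,\emptyset}$. In this set, $t_{k+1}$ is the immediate successor of $t_k$. So the orientation-preserving elements of $\Gamma_{S,\{t_1\}}$, which form a subgroup of index at most two, fix every $t_k$. Hence $\{t_1\}$ pins all the links $\{t_1,t_k\}$, and $S$ is strongly non-Rado.
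\end{remark}

\end{document}
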